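# Guaranteed Blind Spikes Deconvolution in Every Subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind spikes deconvolution seeks $K$ off-the-grid spikes from $N$ Fourier samples of their convolution with an unknown point spread function (PSF), which lies in a known $L$-dimensional subspace. Existing global guarantees either require isolated spikes, or require a random subspace and at least on the order of $KL$ samples. We show that when the spikes are random, the subspace can be arbitrary. For every subspace and every PSF in it with a moderately flat spectrum, $(K+L)\,\mathrm{polylog}\,N$ samples determine the PSF and the spikes up to scaling and shift, with polylogarithmic noise amplification. This is optimal up to logarithmic factors. The number of spikes must be at least polylogarithmic, and we show that a condition of this kind is necessary. We also give a polynomial-time recovery algorithm for $N\ge K^{\epsilon}(K\sqrt L+L)\,\mathrm{polylog}\,N$, for any fixed $\epsilon>0$.

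## I. Introduction

A radar return, a neural recording and a line of a microscopy image all consist of delayed and scaled copies of one waveform. If this point spread function (PSF) is known, the delays can be found by subspace methods [2] or convex optimization [3]. Often, however, the PSF has to be estimated from the same record.

Chi [1] gave the first guarantee for this problem off the grid, assuming that the PSF lies in a known $L$-dimensional subspace. Her AtomicLift program recovers $K$ separated spikes from about $K^2L^2$ samples when the subspace has independent, isotropic and incoherent random rows. Later work reduced this to about $KL$ [4], [5].

Two gaps remain. The first, raised in [1], is that there are only $O(K+L)$ unknowns. The second is that the subspaces met in practice are not random. They are spanned by short filters, aberration modes or recorded templates. Such subspaces usually overlap their own translates, which the random model excludes.

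### A. Our Contributions

We move the randomness from the subspace to the spikes. Our spike model includes the one used in the simulations of [1]: uniform locations subject to a minimum separation, uniform phases and a bounded dynamic range. The separation is that of the theorem in [1]. Nothing is assumed about the subspace except its dimension.

Theorem 1 shows that $(K+L)\,\mathrm{polylog}\,N$ samples give global, stable identifiability: any admissible PSF and spike train that nearly explain the data are close to the truth, up to scaling and shift. This holds even if polynomially many copies of the PSF overlap at a typical point.

Theorem 2 shows that an algorithm, which we call AnchorMatch, finds the solution in polynomial time from slightly more than $K\sqrt L+L$ samples. This is nearly optimal when $L\ge K^2$. For $K=L$, it is about $K^{3/2}$, against $K^2$ for lifting with a random subspace.

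The main difficulty is that $K$ spikes carry too little randomness for a union bound over competing spike trains, or over the subspace when $L>K$. We overcome this by thinning the competing train at random. The thinned train has a short description, and no filter from a fixed subspace can make it large at many true spikes. This forces the competitor to consist mostly of a few translated pieces of the true train, and counting spikes reduces these to one.

### B. Comparisons with Related Work

The guarantees in [1], [4], [5] need a random subspace and at least $KL$ samples. They allow deterministic spike locations and any dynamic range, which ours do not. Section II-D shows that arbitrary locations and an arbitrary subspace cannot both be allowed.

Ahmed, Recht and Romberg [6] obtain additive sample complexity when the signal lies in a known Gaussian subspace. The results for sparse signals in [7], [8] use random dictionaries, and the identifiability theorems in [9] hold for almost all bases or frames. None covers off-the-grid spikes with a prescribed subspace.

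The closest results without a random subspace are [10] and [11]. Debarnot and Weiss [10] treat deterministic subspaces, provided that some spikes are isolated and the subspace makes a positive angle with its translates. Kuo, Zhang, Lau and Wright [11] treat random on-grid spikes and shift-incoherent filters of length $L$. They reach densities $K/N$ up to about $L^{-1/2}$ for the most incoherent filters, when $N\ge\mathrm{poly}(L)$. Theorem 2 reaches essentially this density off the grid, for every subspace, without shift incoherence. Local convergence of nonconvex methods with a known PSF is studied in [12], [13].

Several of our tools are borrowed:

- Pairing a deterministic dictionary with a random support, and decoupling, follow [14].
- Initializing from a piece of the data appears in [11].
- Lemma 3(a) is a version of the uniform uncertainty principle of [15].
- Thinning a convolution is in the spirit of [16].
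- The reweighting in Appendix D is due to [17].
- The algorithm uses single-snapshot MUSIC [2], [18] and an elastic net penalty [19].

### C. Paper Organization

Section II states the model, the algorithm and the guarantees. Section III proves them, with the proofs of the lemmas in the appendices. Section IV concludes.

Vectors in $\mathbb C^N$ are indexed by $|n|\le 2M$, where $N=4M+1$, and are multiplied entrywise. We use the normalized inner product $\langle u,v\rangle=N^{-1}\sum_n u_n\bar v_n$ and its norm $\|u\|$. The norms $\|\cdot\|_p$ are the usual unnormalized ones. For $t\in\mathbb R/\mathbb Z$, put
$$c(t)_n=\mathrm e^{-j2\pi nt},\qquad \hat u(t)=\langle u,c(t)\rangle,\qquad d_n=-j2\pi n/N .$$
Let $D=\hat{\mathbf 1}$ be the Dirichlet kernel, and let $G$ be the grid of multiples of $1/(8N)$. The letter $C$ denotes absolute constants.

## II. Blind Spikes Deconvolution in a Fixed Subspace

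### A. Problem Formulation

As in [1], we observe
$$y=gx+\nu,\qquad x=\sum_{k=1}^K a_kc(\tau_k),\qquad g\in V,$$
where $V\subset\mathbb C^N$ is a known subspace of dimension $L$ and $\nu$ is noise. A spike train is *separated* if its locations are at wrap-around distance at least $1/M$ from each other. Fix $\kappa\ge2$, put $\Lambda=\kappa\log N$, and assume the following.

- **PSF.** $V$ and $g$ are deterministic, $\|g\|_\infty\le\kappa$, and $N^{-1}\sum_n|g_n|^{-1}\le\kappa$.
- **Amplitudes.** The moduli are deterministic, with $1/\kappa\le|a_k|\le\kappa$ and $\sum_k|a_k|^2=K$. The phases are uniform, and are independent of each other and of the locations.
- **Locations.** The train is separated, and the conditional density of each $\tau_k$ given the others is at most $\kappa$.

Uniform locations conditioned on separation qualify when $K\le M/4$. A Gaussian PSF sampled up to a fixed multiple of its spectral width has $\kappa=O(1)$. The triangular transfer function $1-|n|/(2M+1)$ has $\kappa=O(\log N)$. If $g=Bh$ with $B$ standard complex Gaussian and $\|h\|_2=1$, then $\kappa=O(\sqrt{\log N})$ with high probability.

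A *copy* of the truth is a pair
$$(g^\circ,x^\circ)=(\beta^{-1}c(-s)g,\ \beta c(s)x),\qquad \beta\ne0 .$$
All copies produce the same data. A pair $(g',x')$ is *admissible* if $g'\in V$, $\|g'\|_\infty\le2\kappa$, and $x'$ is a separated train of at most $K$ spikes with amplitudes of modulus at most $2\kappa$.

We parametrize trains by $\theta=(a,N\tau)\in\mathbb C^K\times\mathbb R^K$. The map $\theta\mapsto x(\theta)$ has the real-linear Jacobian
$$H(\theta)(\alpha,\sigma)=\sum_k(\alpha_k+\sigma_ka_kd)\,c(\tau_k).$$
From now on $\theta$ denotes the true parameter.

### B. AnchorMatch

Let $P_V$ be the orthogonal projector onto $V$, and put $z(t)=P_V(y\,c(-t))$. At a true spike, $z(\tau_k)/a_k$ equals $g$ plus interference from the other spikes. The interference can be much larger than $g$. Even so, this template works as a matched filter at most positions, and a median over a few templates removes the exceptions.

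A matched filter returns the spikes blurred by $|g|^2$, so we also need an equalizer. For $\omega\in\mathbb C^G$ let $\Psi\omega=\sum_{t\in G}\omega_tc(t)$. For a nonnegative vector $p$ define
$$\omega(p)=\arg\min_\omega\ \tfrac12\langle p\Psi\omega,\Psi\omega\rangle-\mathrm{Re}\langle\Psi\omega,\mathbf 1\rangle+\tfrac\lambda2\|\omega\|_2^2+\lambda\|\omega\|_1 .$$
Let $\phi(t)=(2M+1)^{-1/2}(\mathrm e^{-j2\pi nt})_{n=0}^{2M}$.

The inputs are $y,V,K,\kappa$, an exponent $\epsilon$ and a tolerance $\delta$. The parameters $b$ and $\lambda$ are fixed negative powers of $\Lambda$, and $q=2\lceil4/\epsilon\rceil+1$. Compute $\tilde\omega=\omega(|y|^2/K)$. Then run the following steps for every choice of $q$ *anchors* $(\alpha_i,s_i)$ from an $N^{-4}$-net of $\{1/\kappa\le|\alpha|\le\kappa\}\times[0,1)$.

1. **Matching.** For $t\in G$, let $\tilde u(t)$ be the median of the $q$ numbers $\langle z(t),z(s_i)/\alpha_i\rangle$, taken separately in the real and imaginary parts.

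2. **Localization.** Form $\tilde T=\frac18\sum_{t\in G}(\tilde\omega*\tilde u)(t)\,\phi(t)\phi(t)^H$, where $*$ is cyclic convolution on $G$. Consider the $t\in N^{-2}\mathbb Z$ for which $\phi(t)$ is within $\lambda^{1/5}$ of the leading $K$-dimensional left singular subspace of $\tilde T$. Take a maximal $1/N$-separated set of them as the locations, and let $\Phi_0$ have the corresponding columns $\phi(t)$. Take the diagonal of $\Phi_0^\dagger\tilde T(\Phi_0^\dagger)^H$ as the amplitudes. This defines $\theta^0$.

3. **Refinement.** Let $\mathcal C$ be the convex set of separated parameters within $\ell_\infty$ distance $b/2$ of $\theta^0$. For $i=0,\dots,\lceil2\log_2(1/\delta)\rceil$, put $x^i=x(\theta^i)$ and do the following.
   - Find a minimizer $s_*$ of the trigonometric polynomial $\mathrm{dist}(c(-s)y,x^iV)^2$.
   - Minimize $\|y-c(s)vx^i\|$ over $s\in N^{-20}\mathbb Z\cup\{s_*\}$ and $v\in V$ with $\|v\|_\infty\le2\kappa$. Put $g^i=c(s)v$.
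   - Let $\theta^{i+1}$ be the projection onto $\mathcal C$ of $\theta^i+(g^iH(\theta^i))^\dagger(y-g^ix^i)$.

Each run proposes its last pair $(v,c(s)x^i)$. A run with an undefined step is discarded. The output is the admissible proposal with the smallest residual.

### C. Performance Guarantees

There are absolute constants $C_0,C_1$ for which the following two theorems hold.

**Theorem 1.** *Suppose that*
$$K\ge\Lambda^{C_0},\qquad N\ge\Lambda^{C_0}(K+L).\tag{1}$$
*With probability at least $1-N^{-10}$, for every admissible pair $(g',x')$ there is a copy with*
$$\|x'-x^\circ\|+\|(g'-g^\circ)x^\circ\|\le\Lambda^{C_1}\|g'x'-gx\| .\tag{2}$$
*If the right side is at most $1$, then $x'$ has exactly $K$ spikes, and after relabeling their parameter satisfies $\|\theta'-\theta^\circ\|_2\le\Lambda^{C_1}\|g'x'-gx\|$.*

Almost surely no entry of $x$ vanishes, so exact data determine both $g$ and $x$ up to scaling and shift. The shift ambiguity disappears unless $V$ contains a nontrivial translate of $g$. For any noise, including adversarial noise, (2) bounds the error of least squares over admissible pairs by $2\Lambda^{C_1}\|\nu\|$.

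**Theorem 2.** *Let $0<\epsilon\le1/2$. Suppose that (1) holds and*
$$N\ge\Lambda^{C_0}K^\epsilon(K\sqrt L+L).\tag{3}$$
*With probability at least $1-N^{-10}$, the conclusion of Theorem 1 holds together with the following. For every $0<\delta\le1/N$ and every $\nu$ with $\|\nu\|\le\delta$, AnchorMatch returns an admissible pair with $\|g'x'-gx\|\le\Lambda^{C_1}\delta$. It uses $N^{O(1/\epsilon)}\log^{O(1)}(1/\delta)$ arithmetic operations.*

Taking $\epsilon=1/\log K$ makes the factor $K^\epsilon$ a constant, at the price of quasi-polynomial time.

### D. Necessity of the Conditions

*Samples.* The data consist of $2N$ real numbers, and there are at least $3K+2L-3$ real unknowns modulo the symmetries. So the bound on $N$ in (1) is optimal up to a power of $\Lambda$.

*Random locations.* Take $V=\mathrm{span}\{\mathbf 1,c(1/K)\}$, $g=\mathbf 1+c(1/K)/2$ and $\tau_k=k/K$. Then $(\mathbf 1,gx)$ is admissible, fits the data exactly and is not a copy, however large $N$ is.

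*Many spikes.* Fix a large $A$ and let $2\le K\le\log N/(A\log\log N)$. Take $g=\mathbf 1$, $|a_k|=1$, $\kappa=\log N$ and $R=\lceil N^{1/K}\rceil$. Let $S$ consist of the multiples of $R^{-K}$ in $[0,1)$ that have a zero among their $K$ digits in base $R$. Put
$$V=\mathrm{span}\{d^ic(t):t\in S,\ 0\le i\le\log N\}.$$
For large $N$ we have $L\le KR^{K-1}(1+\log N)\le N/\log^{A-3}N$.

Any $K$ points can be shifted to within $1/N$ of $S$: choose the digits of the shift from last to first, making the $k$th digit of the $k$th point zero. By Taylor expansion, some $c(s)x$ is then within $1/N$ of $V$. So an admissible pair with a single spike fits the data to within $1/N$, and Theorem 1 would be false without a lower bound on $K$.

## III. Proof of Main Theorems

Proposition 1 shows that a small residual forces most spikes to be nearly correct. Proposition 2 analyzes one Gauss–Newton step. We combine them to prove Theorem 1, and then analyze the initialization to prove Theorem 2.

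We write $A\lesssim B$ for $A\le\Lambda^CB$, and $\tilde O(B)$ for a quantity of norm $\lesssim B$. We write $\alpha\ll\alpha'$ if $\alpha\le(\alpha'/\Lambda)^C$ for a sufficiently large absolute $C$. Put
$$\varrho=(K+L)/N+1/K\le2\Lambda^{-C_0}.$$
The parameters $b,\gamma,\eta,r,\lambda$ are fixed negative powers of $\Lambda$. The exponents hidden in $\lesssim$ do not depend on which powers are chosen. We choose $C_0$ last, so that $\varrho$ is $\ll$ each of these parameters. In particular, they all exceed $1/N$.

A bound holds *with overwhelming probability* (w.o.p.) if its failure probability is at most $N^{-A}$ for any prescribed constant $A$, with hidden exponents depending on $A$. We freely intersect polynomially many such events.

### A. Deterministic Preliminaries

For separated locations and any $m$ consecutive integers $n$, the large sieve inequality [20] gives
$$(m-M)\|\alpha\|_2^2\le\sum_n\Big|\sum_k\alpha_k\mathrm e^{-j2\pi n\tau_k}\Big|^2\le(m+M)\|\alpha\|_2^2 .\tag{4}$$
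By [21, Proposition IV.1], restated as [1, Lemma 1], the normalized Gram matrix of these sinusoids and their derivatives is within $0.3623$ of the identity when it is weighted by the coefficients of the squared Fejér kernel. Those coefficients lie in $[0,1]$, so
$$\Big\|\sum_k(\alpha_k+\alpha'_kd)c(\tau_k)\Big\|^2\ge C^{-1}(\|\alpha\|_2^2+\|\alpha'\|_2^2).\tag{5}$$

Expand $c(\tau+\sigma/N)=\sum_i(\sigma d)^ic(\tau)/i!$ and apply (4) to each term. If $\theta^\circ$ is separated with amplitudes $\lesssim1$, and $\|h\|_\infty\le1$, this gives $\|H(\theta^\circ)\|\lesssim1$ and
$$\begin{aligned}\|H(\theta^\circ+h)-H(\theta^\circ)\|&\lesssim\|h\|_\infty,\\ \|x(\theta^\circ+h)-x(\theta^\circ)-H(\theta^\circ)h\|&\lesssim\|h\|_\infty\|h\|_2 .\end{aligned}\tag{6}$$

Partition the circle into $N$ *cells* $I$ of length $1/N$. Then
$$N\!\int|\hat u|^2=\|u\|^2,\qquad\sum_I\sup_I|\hat u|^2\le C\|u\|^2,\qquad\Big\|\frac{\mathrm d\hat u}{\mathrm dt}\Big\|_\infty\le\pi N\|\hat u\|_\infty .\tag{7}$$
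The second bound follows from $\sup_I|f|^2\le N\int_I|f|^2+2\int_I|ff'|$. The third is Bernstein's inequality. It implies $\|\hat u\|_\infty\le2\max_G|\hat u|$, also for vector-valued polynomials.

**Lemma 1.** *Let $x,x'$ be separated trains, and let $\mathcal T$ be the set of locations of $x$.*

*(a) For all $t$, $\mathrm{dist}(\phi(t),\mathrm{span}\,\phi(\mathcal T))\ge C^{-1}\min\{1,N\,\mathrm{dist}(t,\mathcal T)\}$.*

*(b) Put $\xi=x-x'$ and $\varepsilon_k=N\int_{-1/2}^{1/2}|\hat\xi(\tau_k+t)|(1+N|t|)^{-2}\,\mathrm dt$. If $\varepsilon_k\le|a_k|/C$, then $x'$ has a spike $(a',\tau')$ with $|a'-a_k|+|a_k|N|\tau'-\tau_k|\le C\varepsilon_k$.*

### B. Properties of the Random Spike Train

For a set $J$ of indices write $x_J=\sum_{k\in J}a_kc(\tau_k)$.

**Lemma 2.** *Let $|J|=m$, let $p$ be a vector, and let $U$ be an $\ell$-dimensional subspace with projector $P$. Both $p$ and $U$ may depend on the spikes outside $J$. The following hold w.o.p.*

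*(a) We have $\|x_J\|_\infty^2\lesssim m$ and*
$$\|\widehat{px_J}\|_\infty\lesssim\sqrt{m/N}\,\|p\|+\|\hat p\|_\infty,\qquad\sup_t\|P(px_Jc(t))\|^2\lesssim(m\ell/N+1)\|p\|_\infty^2 .$$

*(b) For all $u\in U$,*
$$\sum_{k\in J}|\widehat{ux_J}(\tau_k)-a_k\hat u(0)|^2\lesssim\big(m(m+\ell)/N+1\big)\|u\|^2 .$$

*(c) If $m=K$ and $\max_nP_{nn}\le\vartheta$, then $\big|\|ux\|^2-K\|u\|^2\big|\lesssim(K\sqrt\vartheta+\sqrt K)\|u\|^2$ for all $u\in U$.*

*(d) If $m=K$ and $f=p(|x|^2-K)$, then $\|\hat f\|_\infty\lesssim\sqrt K\|p\|_\infty$.*

The next bounds are uniform, so they apply to vectors chosen after seeing the spikes.

**Lemma 3.** *Fix a subspace $W$ of dimension at most $L$, and let $\varrho\ll r\ll1$. The following hold w.o.p.*

*(a) For all $f$ and $\alpha$,*
$$\Big\|f\sum_k\alpha_kc(\tau_k)\Big\|^2\lesssim(\|f\|^2+\varrho\|f\|_\infty^2)\|\alpha\|_2^2 .$$
*By duality, $\sum_k|\widehat{fv}(\tau_k+t)|^2\lesssim(\|f\|^2+\varrho\|f\|_\infty^2)\|v\|^2$ for all $f,v,t$.*

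*(b) Every arc of length $2/N$ contains $\tau_k-\tau_{k'}$ for $\lesssim\varrho K$ pairs $k\ne k'$.*

*(c) For every $w\in W$ with $\|w\|_\infty\le1$, and every separated train $x^\flat$ of at most $4rK$ spikes with amplitudes of modulus at most $2\kappa/r$,*
$$\#\{k:|\widehat{wx^\flat}(\tau_k)|>r\}\lesssim rK .$$

Errors in the PSF will lie in the set
$$\mathcal E=\bigcup_sE_s,\qquad E_s=c(s)V+\mathrm{span}\{g,dg\}.$$
The next lemma says that such an error affects all spikes in nearly the same way.

**Lemma 4.** *Fix three vectors $p$. With probability at least $1-2N^{-11}$, we have $\min_n|x_n|\ge N^{-13}$, and for each of these $p$, all $e\in\mathcal E$ and all $t$,*
$$\|e\|^2\lesssim\|ex\|^2/K+\sqrt\varrho\,\|e\|_\infty^2,\tag{8}$$
$$\min_{\zeta\in\mathbb C}\sum_k|\widehat{pex}(\tau_k+t)-\zeta a_k|^2\lesssim\sqrt\varrho\,\|p\|_\infty^2\|ex\|^2 .\tag{9}$$

Let $\psi_\gamma$ have entries $1/g_n$ where $|g_n|\ge\gamma$, and $0$ elsewhere. By Markov's inequality, $\psi_\gamma g=1$ outside at most $\kappa\gamma N$ frequencies. In the next three subsections,
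$$1\gg b\gg\gamma\gg\eta\gg r\gg\varrho .$$
We work on the events of Lemma 3 with $W=\psi_{\eta^{12}}V$, and of Lemma 4 with $p\in\{\bar g,\bar d\bar g,\psi_\gamma\}$. By Lemma 2, with $U=\mathbb Cc(-t)$ for $t\in G$, we may also assume
$$\|x\|_\infty^2\lesssim K,\qquad\sup_t\sum_k|\hat x(\tau_k+t)-a_kD(t)|^2\lesssim\varrho K .\tag{10}$$

### C. Matching Most of the Spikes

**Proposition 1.** *Let $(g',x')$ be admissible with $\|gx-g'x'\|\le\eta^{18}\sqrt K$. There are $s$ and $\beta$, with $|\beta|^{\pm1}\le4\kappa^2$, such that for all but $\eta K$ indices $k$ the train $x'$ has a spike $(a',\tau')$ with $|a'-\beta a_k|\le\eta$ and $N|\tau'-\tau_k-s|\le\eta$.*

*Proof.* Let $x'$ have spikes $(a'_l,\tau'_l)$, and put $\psi=\psi_{\eta^{12}}$ and $w=\psi g'\in W$. Since $x-wx'=(1-\psi g)x+\psi(gx-g'x')$,
$$\|x-wx'\|^2\lesssim\eta^{12}K.\tag{11}$$
Also $\|w\|_\infty\lesssim\eta^{-12}$ and $\|\hat w\|_\infty\le N^{-1}\sum_n|w_n|\le2\kappa^2$.

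*Step 1: popular differences.* For a cell $I$, let $A_I$ be the set of $l$ such that $\tau_k-\tau'_l\in I$ for some $k$. This $k$ is unique by separation. Call $I$ *popular* if $|A_I|\ge r^4K$.

Let $I\ne I'$. Each $l\in A_I\cap A_{I'}$ gives a pair $k\ne k'$ with $\tau_k-\tau_{k'}\in I-I'$, and the pair determines $l$. So Lemma 3(b) gives $|A_I\cap A_{I'}|\lesssim\varrho K$. If there were $m=\lceil2r^{-4}\rceil$ popular cells, the union of their sets would have size at least $2K-\tilde O(m^2\varrho K)>K$. Hence there are at most $2r^{-4}$ popular cells.

Call $k$ and $l$ *partners*, written $k\sim l$, if $\tau_k-\tau'_l$ lies in a popular cell. The indices $l$ with more than one partner belong to $\lesssim r^{-12}\varrho K$ partner pairs in total, hence to at most $rK$. In particular, there are at most $(1+r)K$ partner pairs.

*Step 2: only partners contribute.* Fix $t$, and put
$$w_1=w/\|w\|_\infty,\qquad R_k=\sum_{l\not\sim k}a'_l\,\hat w_1(\tau_k-\tau'_l+t).$$
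Keep each spike of $x'$ independently with probability $r$, divide its amplitude by $r$ and shift it by $-t$. Call the result $x^\flat$. Let $R_k^\flat$ be the contribution to $\widehat{w_1x^\flat}(\tau_k)$ of the spikes that are not partners of $k$. It has mean $R_k$. Each unpopular cell contains fewer than $r^4K$ differences, so (7) gives
$$\mathbb E\sum_k|R_k^\flat-R_k|^2\lesssim r^{-1}\sum_{k\not\sim l}|\hat w_1(\tau_k-\tau'_l+t)|^2\lesssim r^3K .$$
By Markov's inequality, some outcome has all three of these properties:

- at most $4rK$ spikes are kept;
- at most $8rK$ indices $k$ have a partner that is kept;
- $|R_k^\flat-R_k|>r$ for $\lesssim rK$ indices $k$.

If no partner of $k$ is kept, then $R_k^\flat=\widehat{w_1x^\flat}(\tau_k)$. By Lemma 3(c), $|R_k|\le2r$ for all but $\tilde O(rK)$ indices. Combining this with (10), for each $t$ all but $\tilde O(rK)$ indices $k$ satisfy
$$\Big|\widehat{(x-wx')}(\tau_k+t)-a_kD(t)+\sum_{l\sim k}a'_l\,\hat w(\tau_k-\tau'_l+t)\Big|\le\eta^4 .\tag{12}$$

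*Step 3: counting.* By (7) and (11), $|\widehat{(x-wx')}(\tau_k)|\le\eta^4$ for all but $\tilde O(\eta^4K)$ indices. Take $t=0$ in (12). Since $|a_k|\ge1/\kappa$, all but $\tilde O(\eta^4K)$ indices have a partner. By Step 1, after discarding $\tilde O(\eta^4K)$ more, each remaining $k$ has exactly one partner $l(k)$, and $l(k)$ has no other partner. With $s_k=\tau_k-\tau'_{l(k)}$,
$$|a_k-a'_{l(k)}\hat w(s_k)|\le2\eta^4,\qquad\text{and hence}\qquad|\hat w(s_k)|\ge1/(4\kappa^2).\tag{13}$$

*Step 4: a common shift.* Let $s_\star$ maximize $|\hat w|$. Round $s_\star-s_k$ to the nearest multiple $t_k$ of $\eta^4/N$. By (7) and (13), the $s_k$ occupy $\lesssim\eta^{-24}$ cells, so the $t_k$ take $\lesssim\eta^{-28}$ values. Therefore (12) holds at $t=t_k$ with $\lesssim r\eta^{-28}K$ exceptions.

The point $\tau_k+t_k$ is within $\eta^4/N$ of $\tau'_{l(k)}+s_\star$. These points lie in distinct cells, so (7) and (11) apply to them as well. Using Bernstein's inequality to undo the rounding, all but $\tilde O(\eta^4K)$ indices satisfy
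$$a_kD(s_\star-s_k)=a'_{l(k)}\hat w(s_\star)+\tilde O(\eta^4).\tag{14}$$
By the choice of $s_\star$ and (13), $|a'_{l(k)}\hat w(s_\star)|\ge|a_k|-2\eta^4$. So $1-|D(s_\star-s_k)|\lesssim\eta^4$. Since $1-|D(t)|\ge C^{-1}\min\{1,N^2t^2\}$ for $|t|\le1/2$, we obtain $N|s_\star-s_k|\lesssim\eta^2$. Now (14) proves the claim with $s=-s_\star$ and $\beta=1/\hat w(s_\star)$. ∎

### D. One Gauss–Newton Step

The parameters of the copies lie in the affine space $\theta+\mathcal G$, where $\mathcal G=\{(\beta a,\sigma\mathbf 1):\beta\in\mathbb C,\ \sigma\in\mathbb R\}$. Note that
$$\|h\|_\infty\le\kappa\|h\|_2/\sqrt K\qquad(h\in\mathcal G).\tag{15}$$

**Proposition 2.** *Let $\theta^\circ$ be the parameter of a copy with $|\beta|^{\pm1}\le\Lambda^3$. Let $g'\in c(s')V$ for some $s'$, with $\|g'\|_\infty\le2\kappa$. Put $\rho=gx-g'x(\theta')$, and suppose that $\|\theta'-\theta^\circ\|_\infty\le b$ and $\|\rho\|\le b\sqrt K$. Let $A'=g'H(\theta')$ and $\Xi=\|\theta'-\theta^\circ\|_2+\|\rho\|$. Then $A'$ is injective, $\|A'^\dagger\|\lesssim1$, and some $h_0\in\mathcal G$ satisfies*
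$$\|h_0\|_2\lesssim\Xi,\qquad\|\theta'+A'^\dagger\rho-(\theta^\circ+h_0)\|_2\lesssim b\,\Xi .$$

*Proof.* Multiply $g'$ by $\beta c(s)$ and $x(\theta')$ by its inverse. This preserves $\rho$, $\mathcal G$ and the least-squares step, and distorts norms by at most $\Lambda^3$. So we may assume $\theta^\circ=\theta$, $\|g'\|_\infty\lesssim1$ and $\|\theta'-\theta\|_\infty\lesssim b$. Write $H=H(\theta)$ and $A=gH$.

By (5), $\|Hh\|\gtrsim\|h\|_2$. By Lemma 3(a), the frequencies with $|g_n|<\gamma_0$ contribute $\lesssim(\gamma_0+\varrho)\|h\|_2^2$ to $\|Hh\|^2$. This is at most half the total for some $\gamma_0\gtrsim1$. Hence $\|Ah\|\gtrsim\|h\|_2$.

Put $e=g-g'\in\mathcal E$. Since $\rho=ex+g'(x-x(\theta'))$, we have $\|ex\|\lesssim\Xi\lesssim b\sqrt K$. Then (8) gives $\|e\|\lesssim b$, and Lemma 3(a) gives $\|eH\|\lesssim b$. With (6), it follows that $\|A'-A\|\lesssim b$. So $A'$ is injective, $\|A'^\dagger-A^\dagger\|\lesssim b$, and
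$$\rho=ex+A(\theta-\theta')+\tilde O(b\,\Xi).\tag{16}$$

Let $Ah_0$ be the real-orthogonal projection of $ex$ onto $A\mathcal G=\{(\beta+\sigma d)gx\}$. Then $\|h_0\|_2\lesssim\Xi$ and $ex-Ah_0=e_1x$, where $e_1\in\mathcal E$ and $\|e_1x\|\lesssim\Xi$. The coordinates of $A^*(e_1x)$ are $u_k$ and $\mathrm{Re}(\bar a_kv_k)$, where
$$u_k=\widehat{\bar ge_1x}(\tau_k),\qquad v_k=\widehat{\bar d\bar ge_1x}(\tau_k).$$
By (9), $u=\zeta a+\tilde O(\varrho^{1/4}\Xi)$ and $v=\zeta'a+\tilde O(\varrho^{1/4}\Xi)$ in $\ell_2$. Orthogonality to $A\mathcal G$ means that $\sum_k\bar a_ku_k=0$ and $\mathrm{Re}\sum_k\bar a_kv_k=0$. Thus $\sqrt K(|\zeta|+|\mathrm{Re}\,\zeta'|)\lesssim\varrho^{1/4}\Xi$, and so $\|A^*(e_1x)\|_2\lesssim\varrho^{1/4}\Xi$. Applying $A'^\dagger$ to (16) now gives $A'^\dagger\rho=h_0+\theta-\theta'+\tilde O(b\,\Xi)$. ∎

### E. Proof of Theorem 1

Put $\rho=gx-g'x'$. If $\|\rho\|>\eta^{18}\sqrt K$, take $(g^\circ,x^\circ)=(g,x)$. The left side of (2) is then $\lesssim\sqrt K$, which suffices. Otherwise, let $\theta^*$ be the parameter of the copy given by Proposition 1.

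Call $k$ *matched* if some spike of $x'$ is within $b/2$ of the $k$th spike of $\theta^*$ in both coordinates. Let $m\le\eta K$ be the number of unmatched indices. Define $\theta'$ using the spikes of $x'$ at the matched indices and those of $\theta^*$ elsewhere. At most $m$ spikes of $x'$ are unused, so
$$\|x'-x(\theta')\|\lesssim\sqrt m,\qquad\|\theta'-\theta^*\|_2\lesssim\sqrt{\eta K}.$$

Let $\theta^\circ$ be the point of $\theta+\mathcal G$ nearest to $\theta'$. By (15), $\|\theta^\circ-\theta^*\|_\infty\le b/4$. Put $\Xi=\|\rho\|+\sqrt m\le2\sqrt{\eta K}$. Proposition 2 applies, with a residual $\lesssim\Xi$. Since $\theta^\circ+h_0$ is no closer to $\theta'$ than $\theta^\circ$ is,
$$\|\theta'-\theta^\circ\|_2\lesssim\Xi+b\|\theta'-\theta^\circ\|_2 .$$
Absorbing the last term, and using $\rho=(g^\circ-g')x^\circ+g'(x^\circ-x')$, we obtain
$$\|\theta'-\theta^\circ\|_2+\|x'-x^\circ\|+\|(g'-g^\circ)x^\circ\|\lesssim\Xi .\tag{17}$$

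It remains to bound $m$. Rescale and shift as in Proposition 2, so that $\theta^\circ=\theta$. Put $e=g-g'$, $\xi=x-x'$ and $\psi=\psi_\gamma$. Then
$$\xi=\psi\rho-\psi ex+f\xi,\qquad f=(1-\psi g)+\psi e .$$
By (8) and (17), $\|e\|^2\lesssim\eta$. So $\|f\|^2\lesssim\gamma$ and $\|f\|_\infty\lesssim1/\gamma$.

Bound the three terms by (7), (9) and Lemma 3(a), respectively. The minimizer in (9) satisfies $K|\zeta|^2\lesssim\gamma^{-2}\Xi^2$. Therefore, for every $t$,
$$\begin{aligned}\sum_{k\text{ unmatched}}|\hat\xi(\tau_k+t)|^2&\lesssim\gamma^{-2}\|\rho\|^2+\gamma^{-2}\Big(\sqrt\varrho+\frac mK\Big)\Xi^2+\gamma\,\Xi^2\\&\lesssim\gamma^{-2}\|\rho\|^2+\gamma m .\end{aligned}$$
Lemma 1(b) gives $\varepsilon_k\gtrsim b$ for every unmatched $k$. Integrate the last display against $N(1+N|t|)^{-2}$ and use the Cauchy–Schwarz inequality. This gives $mb^2\lesssim\gamma^{-2}\|\rho\|^2+\gamma m$. As $\gamma\ll b$,
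$$m\lesssim(b\gamma)^{-2}\|\rho\|^2 .$$
Together with (17), this proves (2). If $\|\rho\|\le\Lambda^{-C_1}$, it also gives $m=0$, which proves the last assertion. The total failure probability is less than $N^{-10}$. ∎

### F. Accuracy of the Initialization

Assume the conditions of Theorem 2, and choose $\lambda$ and $\eta$ so that also $b\gg\lambda\gg\eta$. Put $u=\widehat{|g|^2x}$. The next two lemmas hold w.o.p., simultaneously for all $\|\nu\|\le1/N$.

**Lemma 5.** *For some choice of anchors, $\max_G|\tilde u-u|\lesssim\eta$.*

**Lemma 6.** *We have $\|\tilde\omega\|_1\lesssim\lambda^{-3}$ and $\max_G|\tilde\omega*u-\hat x|\lesssim\lambda^{1/4}$.*

For these anchors, $\max_G|\tilde\omega*\tilde u-\hat x|\lesssim\lambda^{1/4}$. Let $\Phi$ have columns $\phi(\tau_k)$. Quadrature on $G$ is exact for polynomials of degree below $8N$, so
$$\tfrac18\sum_{t\in G}\hat x(t)\phi(t)\phi(t)^H=\Phi\,\mathrm{diag}(a)\,\Phi^H=:T,\qquad\tfrac18\sum_{t\in G}\phi(t)\phi(t)^H\preceq2I .$$
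Hence $\|\tilde T-T\|\lesssim\lambda^{1/4}$. By (4), $\frac12I\preceq\Phi^H\Phi\preceq\frac32I$, so $T$ has rank $K$ and $\sigma_K(T)\ge1/(2\kappa)$. The leading singular subspace of $\tilde T$ is therefore within angle $\tilde O(\lambda^{1/4})$ of the range of $\Phi$.

By Lemma 1(a), Step 2 selects exactly one point within $\tilde O(\lambda^{1/5})/N$ of each $\tau_k$, and no others. The expansion used for (6) gives $\|\Phi_0-\Phi\|\lesssim\lambda^{1/5}$. So $\Phi_0^\dagger\tilde T(\Phi_0^\dagger)^H=\mathrm{diag}(a)+\tilde O(\lambda^{1/5})$, and
$$\|\theta^0-\theta\|_\infty\le b^3 .\tag{18}$$

### G. Proof of Theorem 2

Consider the run that satisfies (18). We construct points $\bar\theta^i\in\theta+\mathcal G$, starting from $\bar\theta^0=\theta$, such that $R_i=\|\theta^i-\bar\theta^i\|_2$ obeys
$$R_{i+1}\le R_i/2+\Lambda^C\delta,\qquad\|\bar\theta^{i+1}-\bar\theta^i\|_\infty\lesssim(R_i+\delta)/\sqrt K .\tag{19}$$
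As long as these hold, $R_i\le2^{1-i}b^3\sqrt K+2\Lambda^C\delta$, and the total drift of $\bar\theta^i$ is $\lesssim b^3+\delta\log(1/\delta)$. This is at most $b/4$. So $\bar\theta^i\in\mathcal C$, $\|\theta^i-\bar\theta^i\|_\infty\le b$, and the corresponding copy has $\|g^\circ\|_\infty\le3\kappa/2$.

We first claim that $\|y-g^ix^i\|\lesssim R_i+\delta$. The vector $g^\circ$ achieves this bound. If $R_i+\delta\ge N^{-17}$, rounding its shift to $N^{-20}\mathbb Z$ preserves the bound.

Otherwise, let $g'$ be the unconstrained minimizer at the shift $s_*$. It does at least as well as $g^\circ$, so $\|(g'-g^\circ)x^i\|\lesssim N^{-17}$. Since $\|x^i-x^\circ\|_\infty\lesssim N^{-16}$, Lemma 4 gives $\min_n|x^i_n|\ge N^{-13}/2$. Hence $\|g'-g^\circ\|_\infty\lesssim N^{-3}$, so $g'$ is feasible. This proves the claim.

Now apply Proposition 2 with $\theta^\circ=\bar\theta^i$, and put $\bar\theta^{i+1}=\bar\theta^i+h_0$. The second part of (19) follows from (15), so $\bar\theta^{i+1}\in\mathcal C$. The noise changes the step by $\tilde O(\delta)$, and projection onto $\mathcal C$ does not increase the distance to $\bar\theta^{i+1}$. This gives the first part of (19).

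At the last iteration $R_i\lesssim\delta$, so this run proposes an admissible pair with residual $\lesssim\delta$. The output has no larger residual, which proves the error bound.

There are $N^{O(q)}$ runs. Each uses linear algebra, second-order cone programs and the minimization of univariate trigonometric polynomials. Solving these to accuracy $(\delta/N)^C$ preserves the estimates above and takes time polynomial in $N$ and $\log(1/\delta)$. ∎

## IV. Conclusions

For random spikes, neither a random subspace nor $KL$ samples are needed. Every subspace permits stable blind deconvolution from nearly $K+L$ samples, and polynomial-time recovery from nearly $K\sqrt L+L$.

The results are asymptotic. The powers of $\log N$ and the exponent of the running time are large, and we make no claim about practical performance. We also do not know whether polynomial time is possible for every subspace between the two thresholds.

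## Appendix A: Proof of Lemma 1

Let $\mathcal S$ be separated and let $t_0$ be any point. The set consisting of $t_0$ and the points of $\mathcal S$ at distance at least $1/M$ from it is separated. Apply (4) with $m=\lfloor5M/4\rfloor$. The minimum-norm interpolant is a polynomial in $\mathrm e^{j2\pi t}$ of degree below $m$ that equals $1$ at $t_0$, vanishes at those points, and has squared coefficient norm at most $5/M$.

Put $m'=\lfloor M/8\rfloor$ and $F_s(t)=1-\mathrm e^{j2\pi m'(t-s)}$. For $|t_0-s|<1/M$, the modulus $|F_s(t_0)|$ is comparable to $N|t_0-s|$. At most two points $s\in\mathcal S$ have distance in $[1/(2M),1/M)$ from $t_0$. Multiply by $F_s/F_s(t_0)$ for each of them.

We obtain a polynomial $q_{\mathcal S}$ of degree at most $3M/2$, with coefficient norm at most $C/\sqrt N$ and hence $\|q_{\mathcal S}\|_\infty\le C$. It equals $1$ at $t_0$. It vanishes on $\mathcal S$, except possibly at one point within $1/(2M)$ of $t_0$.

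(a) Take $q=q_{\mathcal T}$, multiplied by $F_s$ if there is an exceptional point $s$. Its coefficient vector is orthogonal to every $\phi(\tau_k)$, and $|q(t_0)|\ge C^{-1}\min\{1,N\,\mathrm{dist}(t_0,\mathcal T)\}$. Pairing this vector with $\phi(t_0)$ gives the claim.

(b) Take $t_0=\tau_k$, let $\mathcal T'$ be the locations of $x'$, and put
$$Q(t)=\mathrm e^{-j4\pi M(t-t_0)}\,q_{\mathcal T}(t)\,q_{\mathcal T'}(t)\Big(\frac1{m'}\sum_{i=0}^{m'-1}\mathrm e^{j2\pi i(t-t_0)}\Big)^2 .$$
Both $Q$ and $QF_s$ have frequencies in $[-2M,2M]$, and $|Q(t_0+t)|\le C(1+N|t|)^{-2}$. For polynomials with these frequencies,
$$N\int\hat\xi\,Q=\sum_ia_iQ(\tau_i)-\sum_la'_lQ(\tau'_l).$$
If $\mathcal T'$ had no exceptional point, this would bound $|a_k|$ by a constant times $\varepsilon_k$, contrary to the assumption. So let $(a',\tau')$ be the exceptional spike.

Testing with $QF_{\tau'}$ gives $|a_k|N|\tau_k-\tau'|\le C\varepsilon_k$. Testing with $Q$ gives $|a_k-a'Q(\tau')|\le C\varepsilon_k$. By Bernstein's inequality, $|Q(\tau')-1|\le CN|\tau'-\tau_k|\le1/2$. The bound on $|a'-a_k|$ follows. ∎

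## Appendix B: Proof of Lemma 2

We use three standard tools. Condition on the spikes outside $J$, and reveal those in $J$ one at a time. Each new location has conditional density at most $\kappa$, and each new phase is independent and uniform.

**Counting.** If a set has measure at most $\alpha$, the number $X$ of spikes of $J$ in it satisfies $\mathbb E\exp X\le\exp(2\kappa\alpha|J|)$. So, for a finite family $\mathcal F$ of such sets, w.o.p. every member contains $\lesssim\alpha|J|+\log|\mathcal F|+1$ of these spikes.

**Matrix sums.** Consider a sum of $d_1\times d_2$ martingale differences of norm at most $R$, whose two predictable quadratic variations have norm at most $\sigma^2$. By [22, Corollary 1.3], its norm exceeds $t$ with probability at most $(d_1+d_2)\exp(-t^2/(2\sigma^2+2Rt/3))$. So, for matrix functions of polynomial size, w.o.p.
$$\Big\|\sum_{k\in J}a_kA_k(\tau_k)\Big\|^2\lesssim\Big\|\sum_k\int A_kA_k^H\Big\|+\Big\|\sum_k\int A_k^HA_k\Big\|+\sup_{k,t}\|A_k(t)\|^2 .\tag{20}$$

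**Decoupling.** A sum $\sum_{k\ne l}X_{kl}$ is four times the average of $\sum_{k\in J_1,l\in J_2}X_{kl}$ over all partitions $J=J_1\sqcup J_2$. Suppose that $\|X_{kl}\|\le N^C$, and that each partitioned sum is w.o.p. $\lesssim B$, where $B\ge1$. By Markov's inequality, w.o.p. the proportion of partitions that violate this bound is below any prescribed negative power of $N$. So the full sum is w.o.p. $\lesssim B$.

(a) Apply (20) to the functions $c(\tau)_n$, $\hat p(t-\tau)$ and $P(p\,c(\tau+t))$ of $\tau$. For the last one,
$$\int\|P(p\,c(\tau))\|^2\,\mathrm d\tau=N^{-1}\sum_nP_{nn}|p_n|^2\le\|p\|_\infty^2\,\ell/N .$$
Then take a union bound over $n$ and $t\in G$.

For the other parts, decouple and condition on $J_2$, for which (a) holds.

(b) The decoupled operator maps $u$ to $(\langle u,Z(\tau_k)\rangle)_{k\in J_1}$, where $Z(t)=P(\bar x_{J_2}c(t))$. Part (a) for $\bar U$ gives $\sup_t\|Z(t)\|^2\lesssim m\ell/N+1$. Also
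$$\int|\langle u,Z(t)\rangle|^2\,\mathrm dt=\|ux_{J_2}\|^2/N\lesssim(m/N)\|u\|^2 .$$
Apply (20), taking for $A_k(t)$ the matrix whose only nonzero column is the $k$th, equal to $Z(t)$. The factors $a_k$ change the norm by at most $\kappa$.

(c) Apply (20) with $A(t)=P\,\mathrm{diag}(\bar x_{J_2}c(t))\,P$. Here $\|A(t)\|^2\lesssim K$. Both $\int AA^H$ and $\int A^HA$ equal $P\,\mathrm{diag}(|x_{J_2,n}|^2P_{nn})\,P$, which has norm $\lesssim K\vartheta$.

(d) Normalize $\|p\|_\infty=1$. For $t\in G$, apply (20) with $A(\tau)=\widehat{p\bar x_{J_2}}(t-\tau)$. Here $|A|^2\lesssim K$ and $\int|A|^2\lesssim K/N$. ∎

## Appendix C: Proof of Lemma 3

(a) Fix $\alpha\in\{1/N,\dots,1\}$. Let $v$ be supported on $\alpha N$ frequencies, with $\|v\|=1$. Then $\hat v$ is a convex combination of the $4N$ functions $2\sqrt\alpha\,j^i\mathrm e^{j2\pi nt}$.

Fix a dyadic $\mu\in[N^{-1/2},\sqrt\alpha]$. By random sampling and Hoeffding's inequality on $G$, some average $F$ of $\lceil C\alpha\mu^{-2}\log N\rceil$ of these functions satisfies $\|F-\hat v\|_\infty\le\mu/4$. Thus
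$$\{|\hat v|>\mu\}\subset\{|F|>3\mu/4\}\subset\{|\hat v|>\mu/2\}.$$
The middle set has measure at most $4/(N\mu^2)$, and belongs to a fixed family of log-cardinality $\lesssim\alpha/\mu^2$. By counting, w.o.p. and uniformly in $v$,
$$\#\{k:|\hat v(\tau_k)|>\mu\}\lesssim(\alpha+K/N)/\mu^2 .$$
We have $\|\hat v\|_\infty\le\sqrt\alpha$, and the values below $2N^{-1/2}$ contribute at most $4K/N$ to the sum of squares. Summing over $\mu$ gives $\sum_k|\hat v(\tau_k)|^2\lesssim\alpha+K/N$.

By duality, this proves (a) when $f$ is an indicator. The general case follows from $|f|^2=\int_0^{\|f\|_\infty^2}\mathbf 1_{\{|f|^2>s\}}\,\mathrm ds$.

(b) It suffices to treat $N$ fixed arcs $I$ of length $3/N$. By separation, each $k$ has at most one $k'$ with $\tau_k-\tau_{k'}\in I$. Given the earlier locations, such a $k'<k$ exists with probability at most $3\kappa K/N$. The exponential moment bound used for counting gives $\lesssim K^2/N+1$ such pairs. Reverse the order for $k'>k$.

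(c) The trains in question satisfy $\|x^\flat\|^2\lesssim K/r$. They have an $r/4$-net in $\|\cdot\|$ of log-cardinality $\lesssim rK$. It suffices to treat $x^\flat$ in this net, with threshold $3r/4$.

Let $P$ project onto $W$, and let $\Omega=\{n:P_{nn}>\sqrt\varrho\}$. Then $|\Omega|\le\sqrt\varrho N$. By (a), $|\widehat{\mathbf 1_\Omega wx^\flat}(\tau_k)|>r/4$ for $\lesssim\sqrt\varrho K/r^3\le rK$ indices.

The other frequencies contribute
$$F_w(t)=\widehat{\mathbf 1_{\Omega^c}wx^\flat}(t)=\langle w,Z(t)\rangle,\qquad Z(t)=P(\mathbf 1_{\Omega^c}\bar x^\flat c(t)).$$
Since $\int\|Z\|^2\le\sqrt\varrho\,\|x^\flat\|^2$, the set $B=\{t:\|Z(t)\|^2>r^3K\}$ has measure at most $r$.

Define the seminorm $\|w\|_*=\sup_{t\notin B}|F_w(t)|$ on $W$. The function $Z$ is $N^{C}$-Lipschitz, so a standard Gaussian vector $\Gamma$ in $W$ has $\mathbb E\|\Gamma\|_*\lesssim\sqrt{r^3K}$. The dual Sudakov inequality [23] covers the Euclidean unit ball by $\exp(C(\mathbb E\|\Gamma\|_*/\mu)^2)$ balls of $\|\cdot\|_*$-radius $\mu$. So $\{w\in W:\|w\|_\infty\le1\}$ has an $r/4$-net in $\|\cdot\|_*$, drawn from the set itself, of log-cardinality $\lesssim rK$.

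For a net point $w_0$, the set $\{|F_{w_0}|>r/4\}$ has measure $\lesssim K/(Nr^3)$ by (7), hence at most $r$. Every set $\{|F_w|>r/2\}$ is contained in some $B\cup\{|F_{w_0}|>r/4\}$. As $x^\flat$ and $w_0$ range over their nets, these sets form a fixed family of log-cardinality $\lesssim rK$, each of measure at most $2r$. Counting finishes the proof. ∎

## Appendix D: Proof of Lemma 4

Conditioning on everything but the phase of $a_1$ gives $\mathbb P(|x_n|<N^{-13})\le\kappa N^{-13}$. So the lower bound on $\min_n|x_n|$ fails with probability at most $N^{-11}$.

*Reweighting.* Fix a subspace $E$ of dimension $\ell\le L+2$, with basis matrix $F$ and rows $F_n$. Put $\vartheta=\sqrt\varrho$. For $\mu>0$, minimize
$$\log\det S-\vartheta\sum_n\log\chi_n,\qquad S=\mu I+F^H\mathrm{diag}(\chi)F,$$
over $\chi\in(0,1]^N$. A minimizer exists. At a minimizer, the numbers $\ell_n=\chi_nF_nS^{-1}F_n^H$ are at most $\vartheta$, with equality whenever $\chi_n<1$. They sum to at most $\ell$, so at most $\ell/\vartheta$ weights differ from $1$. Moreover, $\chi_n|F_nh|^2\le\vartheta\,h^HSh$ for all $h$.

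Let $\mu\to0$ along a subsequence, and let $\omega$ be the limit of $\sqrt\chi$. Then $0\le\omega\le1$, and $\omega=1$ outside $3\sqrt\varrho N$ frequencies. The projector onto $\omega E$ has diagonal at most $\sqrt\varrho$.

*One subspace.* By Lemma 2(c), w.o.p. every $e\in E$ satisfies
$$K\|\omega e\|^2\le2\|\omega ex\|^2\le2\|ex\|^2 .$$
This gives (8). For (9), split $pex=p\omega ex+(1-\omega)pex$. Lemma 2(b), with $U=p\,c(-t)\omega E$ and $t\in G$, bounds the contribution of the first part by
$$\tilde O(\varrho K\|p\|_\infty^2\|\omega e\|^2)=\tilde O(\varrho\|p\|_\infty^2\|ex\|^2).$$
Lemma 3(a) bounds that of the second by $\tilde O(\sqrt\varrho\|p\|_\infty^2\|ex\|^2)$. The left side of (9) is the squared norm of a vector-valued polynomial in $t$, so the bound extends from $G$ to all $t$.

*All shifts.* Take a basis $v_i$ of $V$. From the vectors $c(s)v_i$, $g$, $dg$, choose a largest subset that is independent for some $s$. Its Gram determinant is a nonzero trigonometric polynomial of degree $O(N^2)$. Away from its zeros the subset spans $E_s$, and the entries of the projector onto $E_s$ are ratios of trigonometric polynomials of degree $O(N^2)$.

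The real and imaginary parts of these entries are bounded by $1$ and have $O(N^2)$ intervals of monotonicity. So the curve of projectors has polynomial length. Including the exceptional shifts, there are $N^{O(1)}$ subspaces whose projectors approximate that of every $E_s$ to within $N^{-20}$. The bounds hold w.o.p. for all of them.

Finally, for $e\in E_s$ let $e'$ be its projection onto the approximating subspace. Then $\|e-e'\|\le N^{-20}\|e\|\le N^{-7}\|ex\|$. So $\|(e-e')x\|\le N^{-6}\|ex\|$ and $\|e'\|_\infty\le2\|e\|_\infty$. Both (8) and (9) therefore pass from $e'$ to $e$. ∎

## Appendix E: Proof of Lemma 5

The noise and the rounding of anchors to the net change each inner product in Step 1 by $\lesssim N^{-1/2}\le\eta$. So assume $\nu=0$ and use true spikes as anchors. For $k\in J$ put
$$z_J(t)=P_V(gx_Jc(-t)),\qquad z_{J,k}=z_J(\tau_k)-a_kg,\qquad\Gamma_{J,k}(t)=\langle z_J(t),z_{J,k}\rangle .$$
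Omit $J$ when it contains all indices. Since $g\in V$, we have $\langle z(t),g\rangle=u(t)$, and so
$$\langle z(t),z(\tau_k)/a_k\rangle=u(t)+\Gamma_k(t)/\bar a_k .$$
Let $\chi_t$ be the fraction of indices $k$ with $|\Gamma_k(t)|>\eta$. We claim that w.o.p., for all $t\in G$,
$$\chi_t\lesssim\zeta/\eta^2,\qquad\zeta:=K^2L/N^2+\varrho .\tag{21}$$

For $e\in V$ we have $\langle z_J(s),e\rangle=\widehat{g\bar ex_J}(s)$. Lemma 2(a) gives $\|z_J(t)\|^2\lesssim|J|L/N+1$. Bisect the index set repeatedly until the blocks have size at most $m_*=\min\{K,N/L\}$. Every block has size $m\ge m_*/3$, and hence
$$(m/N+1/m)(mL/N+1)\le C\zeta .\tag{22}$$
For a final block, $\|z_J(t)\|\lesssim1$. Lemma 2(b) with $U=g\bar V$ then gives $\sum_{k\in J}|\Gamma_{J,k}(t)|^2\lesssim\varrho m$.

Now let a block be split into $J$ and $J'$, with $|J|=m$. For $k\in J$,
$$\Gamma_{J\cup J',k}(t)-\Gamma_{J,k}(t)=\langle z_{J'}(t),z_{J'}(\tau_k)\rangle+\langle z_J(t),z_{J'}(\tau_k)\rangle+\langle z_{J'}(t),z_{J,k}\rangle .$$
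We show that each term exceeds $\eta'=\eta/(C\log N)$ in modulus for $\lesssim\zeta m/\eta^2$ indices $k$.

- *First term.* Condition on $J'$ and put $e=z_{J'}(t)$. Then $\int|\langle e,z_{J'}(s)\rangle|^2\,\mathrm ds\lesssim(m/N)\|e\|^2\lesssim\zeta$. Apply counting to the set where the modulus exceeds $\eta'$.
- *Second term.* Condition on $J$ and put $e=z_J(t)$. Apply (20) over $J'$ to the vector $A(\tau)=(\widehat{g\bar e}(\tau_k-\tau))_{k\in J}$. By (7), $\|A\|_2^2\lesssim\|e\|^2$ and $\int\|A\|_2^2\lesssim(m/N)\|e\|^2$. The sum of squares is therefore $\lesssim(m^2/N+1)\|e\|^2$, which is $\lesssim\zeta m$ by (22).
- *Third term.* Condition on $J'$ and put $e=z_{J'}(t)$. Lemma 2(b) with $U=\mathbb Cg\bar e$ gives the same bound on the sum of squares.

Summing over the $O(\log N)$ levels proves (21). By (1) and (3), it follows that $\chi_t\le K^{-\epsilon}/4$.

Also, $\sum_{t\in G}|\Gamma_k(t)|^2=8\|y\bar z_k\|^2\lesssim K^2$, so $\sum_{t\in G}\chi_t\le K^3$. Draw $q=2q_0+1$ indices independently and uniformly, where $q_0=\lceil4/\epsilon\rceil$. The probability that a majority of them have $|\Gamma_k(t)|>\eta$ at some $t\in G$ is at most
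$$\sum_{t\in G}2^q\chi_t^{q_0+1}\le2K^3K^{-\epsilon q_0}<1 .$$
So some choice has a good majority at every $t\in G$, and its median has error $\lesssim\eta$. ∎

## Appendix F: Proof of Lemma 6

Note that $\|\Psi\|^2=8$. Let $p\ge0$ with $\|p\|_\infty\lesssim1$. Put $\omega=\omega(p)$ and $f=p\Psi\omega-\mathbf 1$. The smooth part of the objective has gradient $(\hat f(t)+\lambda\omega_t)_{t\in G}$. By optimality, its entries have modulus at most $\lambda$, with equality on the support of $\omega$, and
$$S:=\langle p\Psi\omega,\Psi\omega\rangle+\lambda\|\omega\|_2^2\le|\langle\Psi\omega,\mathbf 1\rangle| .$$
So $\|\omega\|_2\lesssim1/\lambda$, and the gradient has $\ell_2$ norm $\lesssim1/\lambda$. Hence $\omega$ has $\lesssim\lambda^{-4}$ nonzero entries, and $\|\omega\|_1\lesssim\lambda^{-3}$.

Now take the deterministic vector $p=|g|^2$. Two applications of the Cauchy–Schwarz inequality give
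$$S\le\frac1N\sum_n|(\Psi\omega)_n|\le\big(\kappa\|g\Psi\omega\|\,\|\Psi\omega\|\big)^{1/2}\lesssim S^{1/2}\lambda^{-1/4}.$$
So $S\lesssim\lambda^{-1/2}$ and $\lambda\|\omega\|_2\lesssim\lambda^{1/4}$. Consequently $\|\hat f\|_\infty\lesssim\lambda^{1/4}$, while $\|f\|\lesssim1/\lambda$. On $G$ we have $\omega*u-\hat x=\widehat{fx}$. Lemma 2(a) therefore gives
$$\max_G|\omega*u-\hat x|\lesssim\lambda^{1/4},\qquad\|u\|_\infty\lesssim1 .$$

Finally, put $\tilde p=|y|^2/K$. By Lemma 2(a) and (d), $\|\tilde p\|_\infty\lesssim1$ and $\|\widehat{\tilde p-p}\|_\infty\lesssim K^{-1/2}$. In particular, the first paragraph applies to $\tilde\omega$. Let $h=\tilde\omega-\omega$. Subtracting the two optimality conditions and using monotonicity of the subdifferential gives
$$\lambda\|h\|_2^2\le|\langle(\tilde p-p)\Psi\omega,\Psi h\rangle|\lesssim K^{-1/2}\|\omega\|_1\|h\|_1 .$$
Since $\|h\|_1^2\lesssim\lambda^{-4}\|h\|_2^2$, we obtain $\|h\|_1\lesssim\lambda^{-8}K^{-1/2}\le\lambda$. So replacing $\omega$ by $\tilde\omega$ changes $\omega*u$ by $\tilde O(\lambda)$. ∎

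## References

[1] Y. Chi, "Guaranteed blind sparse spikes deconvolution via lifting and convex optimization," *IEEE J. Sel. Topics Signal Process.*, 2016; arXiv:1506.02751.

[2] R. Schmidt, "Multiple emitter location and signal parameter estimation," *IEEE Trans. Antennas Propag.*, 1986.

[3] E. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, 2014.

[4] D. Yang, G. Tang, and M. Wakin, "Super-resolution of complex exponentials from modulations with unknown waveforms," *IEEE Trans. Inf. Theory*, 2016.

[5] J. Chen, W. Gao, S. Mao, and K. Wei, "Vectorized Hankel lift: A convex approach for blind super-resolution of point sources," *IEEE Trans. Inf. Theory*, 2022.

[6] A. Ahmed, B. Recht, and J. Romberg, "Blind deconvolution using convex programming," *IEEE Trans. Inf. Theory*, 2014.

[7] S. Ling and T. Strohmer, "Self-calibration and biconvex compressive sensing," *Inverse Problems*, 2015.

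[8] K. Lee, Y. Li, M. Junge, and Y. Bresler, "Blind recovery of sparse signals from subsampled convolution," arXiv:1511.06149.

[9] Y. Li, K. Lee, and Y. Bresler, "Identifiability and stability in blind deconvolution under minimal assumptions," arXiv:1507.01308.

[10] V. Debarnot and P. Weiss, "Blind inverse problems with isolated spikes," arXiv:2111.02093.

[11] H.-W. Kuo, Y. Zhang, Y. Lau, and J. Wright, "Geometry and symmetry in short-and-sparse deconvolution," arXiv:1901.00256.

[12] M. Ferreira Da Costa and Y. Chi, "Local geometry of nonconvex spike deconvolution from low-pass measurements," arXiv:2208.10073.

[13] M. Kalra, M. Ferreira Da Costa, and K. Lee, "Characterization of the basin of convexity for multi-snapshot spike deconvolution via variable projection," arXiv:2607.09593.

[14] J. Tropp, "On the conditioning of random subdictionaries," *Appl. Comput. Harmon. Anal.*, 2008.

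[15] M. Rudelson and R. Vershynin, "On sparse reconstruction from Fourier and Gaussian measurements," *Comm. Pure Appl. Math.*, 2008.

[16] E. Croot and O. Sisask, "A probabilistic technique for finding almost-periods of convolutions," *Geom. Funct. Anal.*, 2010.

[17] M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, "Uniform sampling for matrix approximation," *Proc. ITCS*, 2015.

[18] W. Liao and A. Fannjiang, "MUSIC for single-snapshot spectral estimation: Stability and super-resolution," *Appl. Comput. Harmon. Anal.*, 2016.

[19] H. Zou and T. Hastie, "Regularization and variable selection via the elastic net," *J. R. Stat. Soc. B*, 2005.

[20] H. Montgomery and R. Vaughan, "Hilbert's inequality," *J. London Math. Soc.*, 1974.

[21] G. Tang, B. Bhaskar, P. Shah, and B. Recht, "Compressed sensing off the grid," *IEEE Trans. Inf. Theory*, 2013.

[22] J. Tropp, "Freedman's inequality for matrix martingales," *Electron. Commun. Probab.*, 2011.

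[23] A. Pajor and N. Tomczak-Jaegermann, "Subspaces of small codimension of finite-dimensional Banach spaces," *Proc. Amer. Math. Soc.*, 1986.
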